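\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, enumerate, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\AA{\mathbf{A}}
\def\GG{\mathbf{G}}
\def\ZZ{\mathbf{Z}}
\def\Fp{\mathbf{F}_{p}}
\def\frakm{\mathfrak{m}}
\def\calA{\mathcal{A}}
\def\calH{\mathcal{H}}
\def\calO{\mathcal{O}}
\def\Spec{\operatorname{Spec}}
\def\pD{{}^{\mathrm{p}}\!D}
\def\pH{{}^{\mathrm{p}}\!H}
\def\ptau{{}^{\mathrm{p}}\tau}

\begin{document}
\title{Perverse Artin vanishing in arbitrary characteristic}
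\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an affine morphism of finite type between excellent schemes, and let $p$ be any prime. We determine the exact perverse amplitude of $f_!$ on \'etale $\Fp$-sheaves: the functor is always left $t$-exact, and it is $t$-exact precisely when $f$ becomes quasi-finite after inverting $p$. This removes the hypothesis on the characteristic from the perverse Artin vanishing theorem of Bhatt, Blickle, Lyubeznik, Singh, and Zhang. We deduce that, over an excellent base that is local or one-dimensional, perverse truncation of $\Fp$-sheaves preserves constructibility and constructible perverse sheaves have finite length, even in mixed characteristic $(0,p)$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an affine morphism $f\colon X\to Y$ of finite type. The effect of $f_!$ on perverse $\Fp$-sheaves is understood in two cases.

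When $p$ is invertible on $Y$, the functor $f_!$ is left $t$-exact. For varieties this is the Verdier dual of Artin's theorem \cite[\S4.1]{BBDG}; for excellent schemes it follows from Gabber's affine Lefschetz and duality theorems \cite[Exp.~XV, XVII]{ILO}.

When $p=0$ on $Y$, more is true. Bhatt, Blickle, Lyubeznik, Singh, and Zhang proved that $f_!$ is $t$-exact for varieties, and for schemes of finite type over an $F$-finite local ring \cite[Theorem~1.1, \S5.1]{BBLSZ}. Baudin obtained this independently, for noetherian $F$-finite schemes \cite{Ba}, and the constant sheaf on an affine Cohen-Macaulay variety had been treated by Chatzistamatiou \cite{Ch}.

The first case uses Verdier duality, and the second uses Frobenius modules. Neither tool is available for $\Fp$-sheaves on a scheme of mixed characteristic $(0,p)$. In this paper we prove a statement that contains both cases and makes no assumption relating $p$ to $Y$.

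\subsection*{Results}

We use Gabber's perverse $t$-structure \cite{Ga}, recalled in \S\ref{ss:t}. It is defined for complexes that need not be constructible, and agrees with that of \cite{BBLSZ} in their setting by \cite[\S4.5]{BBLSZ}.

\begin{theorem}[Perverse Artin vanishing in arbitrary characteristic]
\label{Main}
Let $f\colon X\to Y$ be an affine morphism of finite type between excellent schemes, and let $p$ be any prime. Let $e$ be the largest dimension of a fiber of $f$ over a point of $Y[1/p]$, with $e=0$ if $X[1/p]$ is empty. Then, for $\Fp$-coefficients,
\[
f_!\big(\pD^{\ge 0}(X)\big)\subset \pD^{\ge 0}(Y)
\qquad\text{and}\qquad
f_!\big(\pD^{\le 0}(X)\big)\subset \pD^{\le e}(Y).
\]
If $X$ is nonempty, each bound is attained by a constructible perverse sheaf. In particular, $f_!$ is $t$-exact if and only if $f$ is quasi-finite over $Y[1/p]$.
\end{theorem}

For $\Fp$-schemes one has $e=0$, which gives the theorem of \cite{BBLSZ, Ba} without $F$-finiteness or constructibility. The main new content is the lower bound in mixed characteristic. It is not the dual of a statement about $f_*$, since $f_*$ need not be right $t$-exact there (Example~\ref{ex:star}). Excellence cannot be dropped (Example~\ref{ex:excellent}).

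The theorem of \cite{BBLSZ} is phrased in terms of a $t$-structure on the constructible derived category. Gabber showed that his $t$-structure restricts to that category, under mild hypotheses, when $p$ is invertible and when $p=0$ \cite{Ga}. We know of no such result in mixed characteristic, and we use Theorem~\ref{Main} to prove one.

\begin{theorem}[Constructibility and finite length]
\label{Finite}
Let $X$ be of finite type over an excellent ring that is local or of dimension at most one, and let $p$ be any prime. Then the perverse $t$-structure restricts to $D^b_c(X_{\text{\'et}},\Fp)$. Every constructible perverse sheaf has finite length, and all of its perverse subquotients are constructible.
\end{theorem}

Over such a base, for example $\ZZ$ or any complete noetherian local ring, Theorem~\ref{Main} is thus a statement about $t$-structures on $D^b_c$. We do not know whether Theorem~\ref{Finite} holds for every excellent scheme. Further results include the following, all for an arbitrary prime $p$:
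\begin{enumerate}[\quad\rm(1)]
\item Pullback along a regular morphism preserves perversity --- (\S\ref{ss:regular}).
\item Global and local Lefschetz hyperplane theorems --- (\S\ref{sec:app}).
\item The finiteness of $H^i(U,\Fp)$ for $i<d$, where $U$ is the punctured spectrum of a strictly henselian excellent isolated singularity of pure dimension $d$ --- (\S\ref{sec:app}).
\end{enumerate}

\subsection*{Methods}

The proof of Theorem~\ref{Main} reduces to the constant sheaf on an absolute integral closure $R^+$. The idea of regarding that sheaf as a perverse sheaf comes from work of Bhatt and Lurie, see \cite[\S3]{Bh} and \cite[\S5.6]{BBLSZ}. We then use the Cohen-Macaulayness of $R^+$, due to Hochster-Huneke \cite{HH} and Bhatt \cite{Bh}. We convert it into \'etale depth by killing all $p$-power roots of a function and tilting. This device is taken from \v{C}esnavi\v{c}ius-Scholze, whose bound on the \'etale depth of locally constant sheaves \cite[Theorem~1.3.1]{CS} is the closest earlier result that we know in mixed characteristic. The passage from local to global is a variant of the familiar contraction argument for $\GG_m$-actions. For Theorem~\ref{Finite}, we use Theorem~\ref{Main} to count associated points of perverse sheaves, and we follow Gabber's method of induction by partial algebraization \cite{ILO}.

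\subsection*{Notation}

Sheaves are \'etale sheaves of $\Fp$-vector spaces, and functors are derived. We write $D^+(X)$ and $D^b_c(X)$ for the bounded below and the constructible derived categories.

Schemes on which we consider perverse sheaves are separated, noetherian, excellent, and finite dimensional. They carry a \emph{dimension function} $\delta$, so $\delta(x)=\delta(y)+1$ for each immediate specialization $x\rightsquigarrow y$. Such functions exist locally, and are unique up to a locally constant function \cite[Exp.~XIV]{ILO}. For $f\colon X\to Y$ of finite type, we take $\delta(x)=\delta(f(x))+\operatorname{trdeg}(\kappa(x)/\kappa(f(x)))$. On localizations and strict henselizations, we pull $\delta$ back.

\section{Recollections on perverse $\Fp$-sheaves and local cohomology}

\subsection{Gabber's $t$-structure}
\label{ss:t}

For $x\in X$ and $K\in D^+(X)$, write $K_x$ for the geometric stalk. Write $R\Gamma_x(K)$ for the cohomology of $K$ on $\Spec\calO^{sh}_{X,x}$ with support in the closed point, and $H^i_x(K)$ for its cohomology groups. Thus $R\Gamma_x(K)$ is the geometric stalk of $i_x^!K$, where $i_x\colon\Spec\kappa(x)\to X$. By \cite{Ga}, the subcategories
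\begin{align*}
\pD^{\le 0}(X)&=\{K \mid K_x\in D^{\le -\delta(x)}\text{ for all }x\in X\},\\
\pD^{\ge 0}(X)&=\{K \mid R\Gamma_x(K)\in D^{\ge -\delta(x)}\text{ for all }x\in X\}
\end{align*}
form a $t$-structure on $D^+(X)$. The objects of its heart are the \emph{perverse sheaves}, and $t$-exactness always refers to this $t$-structure.

The following facts are immediate from the definition. Pullback along \'etale maps, localizations, and strict henselizations is $t$-exact. For a closed immersion $i$, the functor $i^!$ is left $t$-exact. For a finite map $\nu$, the complex $R\Gamma_y(\nu_*K)$ is the sum of the $R\Gamma_x(K)$ over the geometric points above $y$, and $\nu_*$ is $t$-exact.

\subsection{Reduction to absolute integral closures}

We begin with the coniveau filtration.

\begin{lemma}
\label{Cousin}
Each $K\in D^+(X)$ has a finite filtration with graded pieces $\bigoplus_{\delta(x)=n}i_{x*}i_x^!K$, for $n\in\ZZ$. Consequently, if $i\colon W\to X$ is a closed immersion and $R\Gamma_w(K)\in D^{\ge m}$ for all $w\in W$, then $i^!K\in D^{\ge m}$.
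\end{lemma}

\begin{proof}
Let $K_n$ be the filtered colimit of $i_{Z*}i_Z^!K$ over the closed subsets $Z$ on which $\delta\le n$. Then $K_n=0$ for $n\ll0$, and $K_n=K$ for $n\gg0$. The cone of $K_{n-1}\to K_n$ is the colimit of $k_*k^!K$ over the immersions $k\colon Z-Z'\to X$, where $Z'\subset Z$ is closed and $\delta<n$ on $Z'$. For fixed $Z$, the limit of the schemes $Z-Z'$ is the finite set of points of $Z$ with $\delta=n$. This identifies the graded pieces. For the last claim, apply the first to $i^!K$.
\end{proof}

For $z\in X$, let $\iota_z\colon\overline z\to X$ be a geometric point above $z$, and set $\calA_z=\iota_{z*}\Fp$. This is a sheaf in degree~$0$. If $Z^+$ is the absolute integral closure of $Z=\overline{\{z\}}$, then $\calA_z$ is also the pushforward of $\Fp$ along the integral morphism $Z^+\to X$, since $Z^+$ is normal. Recall that pushforward along an integral morphism is exact and commutes with base change.

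\begin{lemma}
\label{Devissage}
Let $\Phi\colon D^+(X)\to D^+(\Fp)$ be a triangulated functor that carries $D^{\ge0}$ into $D^{\ge0}$ and commutes with direct sums of sheaves. If $\Phi(\calA_z)\in D^{\ge\delta(z)+m}$ for all $z\in X$, then $\Phi(\pD^{\ge0}(X))\subset D^{\ge m}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Cousin}, it is enough to treat $K=\bigoplus_{\delta(z)=n}i_{z*}M_z$, where $M_z\in D^{\ge-n}(\Spec\kappa(z))$. Represent $M_z$ by a complex of coinduced Galois modules in degrees $\ge-n$. Coinduced modules are $i_{z*}$-acyclic, and $i_{z*}$ takes them to direct sums of copies of $\calA_z$. So $K$ is represented by a complex in degrees $\ge -n$ whose terms $F$ satisfy $\Phi(F)\in D^{\ge n+m}$. The terms in degrees $\ge m$ do not affect $H^{<m}\Phi(K)$, and we conclude by filtering the remaining bounded complex by its terms.
\end{proof}

\subsection{Results that we use}

For an ideal $I$ of a ring $B$, we write $R\Gamma_I(B,-)$ for \'etale cohomology of $\Spec B$ with support in $V(I)$.

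\begin{theorem}[Hochster-Huneke \cite{HH}, Bhatt {\cite[Theorem~1.1]{Bh}}]
\label{CM}
Let $R$ be an excellent local domain of residue characteristic $p$. Let $a_1,\dots,a_d$ be a system of parameters, with $a_1=p$ if $p\neq0$ in $R$. Then $a_1,\dots,a_d$ is a regular sequence on $R^+$.
\end{theorem}

\begin{theorem}[Bhatt-Mathew {\cite[Corollary~1.17]{BM}}]
\label{Glue}
Let $B\to B'$ be a ring map, and $I\subset B$ a finitely generated ideal with $B/I^n\simeq B'/I^nB'$ for all $n$. Then $R\Gamma_I(B,\Fp)\simeq R\Gamma_{IB'}(B',\Fp)$.
\end{theorem}

\begin{theorem}[\v{C}esnavi\v{c}ius-Scholze {\cite[Theorems~2.2.7 and~1.1.1]{CS}}]
\label{CSthm}
\leavevmode
\begin{enumerate}[\quad\rm(1)]
\item Let $B$ be a perfectoid ring with compatible $p$-power roots of $p$, so that $B/p\simeq B^\flat/p^\flat$. For each closed subset $W\subset\Spec(B/p)$, one has $R\Gamma_W(B,\Fp)\simeq R\Gamma_W(B^\flat,\Fp)$.
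\item Let $(R,\frakm)$ be a complete intersection noetherian local ring. Then $H^i_\frakm(R,\Fp)=0$ for $i<\dim R$. If $R$ is regular and not a field, this also holds for $i=\dim R$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gabber {\cite[Exp.~XIII, XV, XVII, and V]{ILO}}]
\label{Gabber}
\leavevmode
\begin{enumerate}[\quad\rm(1)]
\item On excellent schemes with a dimension function on which $p$ is invertible, the categories $D^b_c$ are preserved by $*$-pushforward along maps of finite type, and they have a Verdier duality with the usual properties. If such a scheme is strictly local of dimension $d$, its affine open subsets have $p$-cohomological dimension at most $d$.
\item Let $A$ be a complete noetherian local domain of dimension $d\ge2$. Then some finite extension domain of $A$ is the completion, at a closed point, of a scheme of finite type over a complete noetherian local ring of dimension less than $d$.
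\end{enumerate}
\end{theorem}

\begin{example}
\label{Lisse}
Let $V$ be regular and connected with generic point $\eta$, and let $L$ be a local system on $V$. By Theorem~\ref{CSthm}(2), the complex $P=L[\delta(\eta)]$ is perverse, and $H_x^{-\delta(x)}(P)=0$ for all $x\ne\eta$.
\end{example}

\section{The perverse Artin vanishing theorem}

This section contains the proof of Theorem~\ref{Main}. A single depth estimate handles both principal open immersions and pullback to the affine line, and the general case is deduced from these two.

\subsection{A perfectoid depth estimate}

The case $h=1$ of the next lemma is essentially \cite[Theorem~1.1.5]{CS}.

\begin{lemma}
\label{Depth}
Let $B$ be a ring, and $I\subset B$ a finitely generated ideal containing a regular sequence $a_1,\dots,a_n$. Assume one of the following:
\begin{enumerate}[\quad\rm(i)]
\item $B$ is a perfect $\Fp$-algebra.
\item $a_1=p$, this element has compatible $p$-power roots, and Frobenius $B/p^{1/p}\to B/p$ is bijective.
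\end{enumerate}
Let $h\in B$ have compatible $p$-power roots, and let $j\colon\Spec B[1/h]\to\Spec B$. Then $R\Gamma_I(B,j_!\Fp)\in D^{\ge n}$.
\end{lemma}

\begin{proof}
Set $B'=B/(h^{1/p^\infty})$. It suffices to show that
\begin{equation}
\label{eq:two}
R\Gamma_I(B,\Fp)\in D^{\ge n}\qquad\text{and}\qquad R\Gamma_I(B',\Fp)\in D^{\ge n-1}.
\end{equation}

Assume (i). The regular sequence gives $R\Gamma_I(B,\calO)\in D^{\ge n}$. The ideal $(h^{1/p^\infty})$ is the colimit of $B\to B\to\cdots$, where the $r$-th map is multiplication by $h^{1/p^r-1/p^{r+1}}$. Indeed, the colimit surjects onto the ideal, and it injects because $h^{1/p^r}b=0$ implies $h^{1/p^{r+1}}b=0$ in a reduced ring. Hence the local cohomology of this ideal also lies in $D^{\ge n}$, and $R\Gamma_I(B',\calO)\in D^{\ge n-1}$. The Artin-Schreier sequence now gives~\eqref{eq:two}.

Assume (ii). The $p$-adic completion $\widehat B$ is $p$-torsionfree and perfectoid. Its tilt $C$ is a perfect ring in which $p^\flat$ is a nonzerodivisor, and $C/p^\flat\simeq B/p$; see \cite[\S2.1]{CS}. Let $J\subset C$ be the preimage of $I/p$. It is finitely generated, and contains a regular sequence of length $n$, namely $p^\flat$ followed by lifts of $a_2,\dots,a_n$.

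The roots of $h$ define $h^\flat\in C$. Set $C'=C/((h^\flat)^{1/p^\infty})$. The $p$-adic completion of $B'$ is perfectoid, and its tilt is the $p^\flat$-adic completion of $C'$ \cite[Proposition~2.1.11]{CS}. Theorems~\ref{Glue} and~\ref{CSthm}(1) therefore give
\[
R\Gamma_I(B,\Fp)\simeq R\Gamma_J(C,\Fp)\qquad\text{and}\qquad R\Gamma_I(B',\Fp)\simeq R\Gamma_J(C',\Fp).
\]
So~\eqref{eq:two} follows from the same statement in case (i), applied to $(C,J,h^\flat)$.
\end{proof}

\begin{example}
\label{Plus}
Let $R$ and $a_1,\dots,a_d$ be as in Theorem~\ref{CM}. If $p=0$ in $R$, then $R^+$ satisfies (i). Otherwise it satisfies (ii): Frobenius $R^+/p^{1/p}\to R^+/p$ is surjective since all elements have $p$-th roots, and injective since $R^+$ is normal. The same condition then holds for $R^+[t^{1/p^\infty}]$. It also holds for every ind-\'etale algebra over this ring, because \'etale maps are flat and have bijective relative Frobenius.
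\end{example}

\subsection{Principal open immersions}

\begin{proposition}
\label{Principal}
Let $i\colon H\to X$ be a closed immersion that is locally defined by one equation, with open complement $j\colon U\to X$. Then $j_!$ and $i^*[-1]$ are left $t$-exact.
\end{proposition}

\begin{proof}
The second claim follows from the first by the triangle $i_*i^*K[-1]\to j_!j^*K\to K$. For the first, only points $x\in H$ need to be considered. We may assume that $X$ is strictly local with closed point $x$, that $\delta(x)=0$, and that $H=V(h)$. Apply Lemma~\ref{Devissage} on $U$ to $\Phi=R\Gamma_x\circ j_!$. Let $z\in U$, and let $\Spec R$ be its closure in $X$. Then $(R,\frakm)$ is a strictly henselian excellent local domain of dimension $d=\delta(z)$, and we must show that $\Phi(\calA_z)\in D^{\ge d}$.

If $\kappa(x)$ has characteristic $p$, then $\Phi(\calA_z)=R\Gamma_{\frakm R^+}(R^+,j_!\Fp)$ lies in $D^{\ge d}$ by Lemma~\ref{Depth} and Example~\ref{Plus}.

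Otherwise $p$ is invertible on $X$. The sheaf $\calA_z$ is the filtered colimit of the complexes $k_*\Fp$, where $k\colon V\to\Spec R[1/h]$ runs over the regular affine \'etale neighborhoods of $\overline z$. By Theorem~\ref{Gabber}(1), the complex $\Phi(k_*\Fp[d])$ is dual, up to a Tate twist, to $R\Gamma(\Spec R[1/h],k_!\Fp[d])$, and the latter lies in $D^{\le0}$. Thus $\Phi(k_*\Fp)\in D^{\ge d}$, and we pass to the colimit.
\end{proof}

\subsection{The affine line}

Smooth base change fails for $p$-torsion coefficients, so the following needs an argument.

\begin{proposition}
\label{Line}
Let $a\colon\AA^1_X\to X$ be the projection, and let $K\in\pD^{\ge0}(X)$. Then
\[
a^*K[1]\in\pD^{\ge0}(\AA^1_X)\qquad\text{and}\qquad a_!a^*K\in\pD^{\ge2}(X).
\]
\end{proposition}

\begin{proof}
We have $R\Gamma_c(\AA^1_k,\Fp)=0$ for an algebraically closed field $k$ of characteristic $p$. By proper base change and the projection formula, $a_!a^*K\simeq j_!j^*K(-1)[-2]$, where $j\colon X[1/p]\to X$. The second claim thus follows from Proposition~\ref{Principal}.

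For the first claim, fix $x'\in\AA^1_X$ with image $x$. We may assume that $X=\Spec O$ is strictly local with closed point $x$, and that $\delta(x)=0$. Put $c=0$ if $x'$ is the generic point of its fiber, and $c=1$ otherwise. Then $\delta(x')=1-c$, and we need $R\Gamma_{x'}(a^*K)\in D^{\ge c}$.

If $p$ is invertible in $O$, smooth base change identifies the $!$-restriction of $a^*K$ to the closed fiber with the constant complex $R\Gamma_x(K)\in D^{\ge0}$. The claim follows, as a constant sheaf on a curve has no sections supported at a closed point.

Suppose that $\kappa(x)$ has characteristic $p$. By Lemma~\ref{Devissage}, it suffices to show that $R\Gamma_{x'}(a^*\calA_z)\in D^{\ge d+c}$, where $\overline{\{z\}}=\Spec R$ has dimension $d$. Let $O'$ be the strict henselization of $O[t]$ at $x'$, with maximal ideal $I$, and set
\[
B_0=R^+[t]\otimes_{O[t]}O',\qquad B=R^+[t^{1/p^\infty}]\otimes_{O[t]}O'.
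\]
Then $R\Gamma_{x'}(a^*\calA_z)=R\Gamma_I(B_0,\Fp)$. Take a system of parameters of $R$ as in Theorem~\ref{CM}; if $c=1$, append a monic lift to $O[t]$ of the minimal polynomial of $x'$. This is a regular sequence of length $d+c$ on $R^+[t]$, hence on the flat algebra $B$, and it lies in $IB$. By Lemma~\ref{Depth} with $h=1$ and with $h=pt$,
\begin{equation}
\label{eq:tower}
R\Gamma_I(B,\Fp)\in D^{\ge d+c}\qquad\text{and}\qquad R\Gamma_I(B,k_!\Fp)\in D^{\ge d+c},
\end{equation}
where $k$ is the inclusion of the locus $pt\ne0$.

It remains to descend along the integral morphism $\pi\colon\Spec B\to\Spec B_0$. If $p=0$ in $R$, then $\pi$ is a universal homeomorphism and we are done. Otherwise, choose compatible primitive roots of unity $\zeta_{p^r}\in R^+$, and let $\gamma$ be the $B_0$-automorphism of $B$ given by $t^{1/p^r}\mapsto\zeta_{p^r}t^{1/p^r}$. We claim that there is an exact sequence
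\[
0\longrightarrow\Fp\longrightarrow\pi_*\Fp\xrightarrow{\ \gamma-1\ }\pi_*k_!\Fp\longrightarrow0.
\]
Over a geometric point with $pt=0$, the fiber of $\pi$ is a single point, so the stalk of $\pi_*\Fp$ is $\Fp$, and $\gamma-1$ vanishes on it. Over a geometric point with $pt\neq0$, the stalk is the space of locally constant functions $\ZZ_p\to\Fp$, and $\gamma$ acts by translation by $1$. The kernel of $\gamma-1$ consists of the constants. The map is surjective because the partial sums of a function of period $p^r$ have period $p^{r+1}$. This proves the claim, and~\eqref{eq:tower} now gives $R\Gamma_I(B_0,\Fp)\in D^{\ge d+c}$.
\end{proof}

\subsection{Arbitrary affine morphisms}

\begin{proof}[Proof of Theorem~\ref{Main}]
\emph{The lower bound}: The claim is local on $Y$, and pushforward along a closed immersion is $t$-exact. So we may assume that $X=\AA^N_Y$. Let $a\colon X\times\AA^1\to X$ be the projection, $\sigma$ its zero section, and $k\colon X\times\GG_m\to X\times\AA^1$ the complement of that section. Let $s\colon Y\to X\times\AA^1$ be the origin, let $q=fa$, and consider
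\[
u\colon X\times\AA^1\longrightarrow X\times\AA^1,\qquad (v,t)\longmapsto(tv,t).
\]
Then $u\sigma=sf$ and $qu=q$, while $uk$ is an open immersion onto the locus $t\ne0$.

Fix $K\in\pD^{\ge0}(X)$, and put $M=(uk)_!k^*a^*K[1]$. By Propositions~\ref{Line} and~\ref{Principal}, we have $M\in\pD^{\ge0}$, and hence $s^!M\in\pD^{\ge0}(Y)$. Applying $u_!$ to the triangle $a^*K\to\sigma_*K\to k_!k^*a^*K[1]$ gives a triangle
\[
u_!a^*K\longrightarrow s_*f_!K\longrightarrow M,
\]
whose second map factors through $s_*s^!M$ by adjunction. Applying $q_!$, we obtain a triangle
\[
f_!a_!a^*K\longrightarrow f_!K\xrightarrow{\ \beta\ }q_!M
\]
in which $\beta$ factors through $s^!M$.

Let $m\le0$ be the largest nonpositive integer with $f_!(\pD^{\ge0})\subset\pD^{\ge m}$. It exists since $f_!$ preserves $D^{\ge0}$, and since $D^{\ge-\min\delta}\subset\pD^{\ge0}\subset D^{\ge-\max\delta}$ by Lemma~\ref{Cousin}. By Proposition~\ref{Line}, we have $f_!a_!a^*K\in\pD^{\ge m+2}$, so $\pH^m(\beta)$ is injective. If $m<0$, then $\pH^m(\beta)$ factors through $\pH^m(s^!M)=0$. This gives $\pH^m(f_!K)=0$ for every $K$, contradicting the choice of $m$. Hence $m=0$.

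\emph{The upper bound}: Let $K\in\pD^{\le0}(X)$ and $y\in Y$, so $(f_!K)_y=R\Gamma_c(X_{\overline y},K)$. The restriction of $\calH^b(K)$ to $X_{\overline y}$ is the filtered union of its constructible subsheaves. Each such subsheaf $F$ has support of some dimension $r\le-b-\delta(y)$. If $\kappa(y)$ has characteristic $p$, then $H^i_c(X_{\overline y},F)=0$ for $i>r$ by \cite[Exp.~X, \S5]{SGA4}. Otherwise $r\le e$, and these groups vanish for $i>2r$. In both cases, $H^i_c(X_{\overline y},\calH^bK)=0$ for $i+b>e-\delta(y)$, so $f_!K\in\pD^{\le e}$.

\emph{Sharpness}: Let $x\in X$ have image $y$, and put $r=\delta(x)-\delta(y)$. Let $V$ be a regular affine dense open subset of $\overline{\{x\}}$. The immersion $k\colon V\to X$ is affine and quasi-finite, so $P=k_!\Fp[\delta(x)]$ is perverse by Example~\ref{Lisse} and the bounds just proved. As $f_!P$ is supported on $\overline{\{y\}}$, the stalk of $\pH^r(f_!P)$ at $y$ is a shift of $H^{2r}_c(V_{\overline y},\Fp)$. Since $\dim V_{\overline y}=r$, this group is nonzero if $r=0$ or if $y\in Y[1/p]$. Taking $x$ closed in its fiber gives $r=0$. If $e>0$, a generic point of a largest component of a fiber over $Y[1/p]$ gives $r=e$.
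\end{proof}

\begin{remark}[Other coefficients]
The functor $f_!$ is also left $t$-exact for $\ZZ/n$-coefficients, for every $n\ge1$. Indeed, we may take $n=p^r$. Then each $K\in\pD^{\ge0}$ is an iterated extension of $r$ copies of the $\Fp$-complex $R\mathcal{H}om_{\ZZ/n}(\Fp,K)$. That complex lies in $\pD^{\ge0}$, as its formation commutes with each $R\Gamma_x$.
\end{remark}

\subsection{Two counterexamples}

\begin{example}[The functor $f_*$ need not be right $t$-exact]
\label{ex:star}
Let $O$ be the strict henselization of $\ZZ[\zeta_p][t]$ at the prime generated by $\varpi=1-\zeta_p$, and let $E$ be its fraction field. The extension $E(t^{1/p})/E$ has residue degree $p$, so $\varpi$ is not a norm from it. The symbol $(t,\varpi)$ is therefore a nonzero class in $H^2(E,\Fp)$. Let $j\colon\Spec E\to\Spec O$, and take $\delta=0$ at the closed point. Then $j$ is affine and $\Fp[1]$ is perverse on $\Spec E$, but $j_*\Fp[1]\notin\pD^{\le0}$.
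\end{example}

\begin{example}[Excellence is needed]
\label{ex:excellent}
As in a related example in \cite{Bh}, we use Heitmann's theorem. Let $k$ be any algebraically closed field, and set
\[
T_0=k[[x,y,z,w]]/\big((x,y)\cap(z,w)\big),\qquad T=T_0[[t]].
\]
Since $T$ has depth $2$, it is the completion of a noetherian local UFD $(R,\frakm)$ by \cite{He}. As $T$ is equidimensional of dimension $3$, the ring $R$ is universally catenary; take $\delta(\frakm)=0$. Choose $h\in R$ with $h\equiv t$ modulo $\frakm^2T$, so $T/h\simeq T_0$. The scheme $U=\Spec R[1/h]$ is normal of dimension at most $2$, so $\Fp[3]$ is perverse on it.

The punctured spectrum of $T$ is connected, while that of $T_0$ is not. Thus $H^1_\frakm(R,\Fp)=0$ and $H^1_\frakm(R/h,\Fp)\ne0$ by Theorem~\ref{Glue}. For $j\colon U\to\Spec R$, we get $H^2_\frakm(R,j_!\Fp)\neq0$, that is, $j_!\Fp[3]\notin\pD^{\ge0}$.
\end{example}

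\section{Constructibility of perverse truncations}

We now prove Theorem~\ref{Finite}. The functors $j_*$ and $i^!$, from which perverse truncations are built, do not preserve constructibility. We show instead that constructible objects have finitely many associated points, counted with multiplicity, and that this is enough.

\subsection{Associated points}

\begin{definition}
For $K\in\pD^{\ge0}(X)$, set
\[
\mu_x(K)=\dim_{\Fp}H_x^{-\delta(x)}(K)\qquad\text{and}\qquad\mu(K)=\sum_{x\in X}\mu_x(K),
\]
allowing the value $\infty$. The point $x$ is \emph{associated} to $K$ if $\mu_x(K)\ne0$. A map $N\to K$ in $\pD^{\ge0}$ is \emph{monic} if its cone lies in $\pD^{\ge0}$, or equivalently, if it is injective on $H_x^{-\delta(x)}$ for all $x$.
\end{definition}

Left $t$-exact functors preserve monic maps. We have $\mu(K)=\mu(\pH^0K)$, and this number vanishes exactly when $\pH^0K=0$.

\begin{construction}
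\label{Socle}
Let $i\colon F\to X$ be the inclusion of a finite set of closed points, and let $K\in\pD^{\ge0}(X)$. Set $N=i_*\pH^0(i^!K)$, and let $K'$ be the cone of $N\to K$. Then $R\Gamma_x(K')=\tau^{>-\delta(x)}R\Gamma_x(K)$ for $x\in F$, and $K'$ agrees with $K$ outside $F$. Hence $N\to K$ is monic, and for $x\in F$ we have $\mu_x(N)=\mu_x(K)$ and $\mu_x(K')=0$.
\end{construction}

\begin{lemma}
\label{Count}
Let $f\colon X\to Y$ be affine and of finite type, let $K\in\pD^{\ge0}(X)$, and let $y\in Y$. Then
\[
\sum_{x\ \text{closed in}\ f^{-1}(y)}\mu_x(K)\ \le\ \mu_y(f_!K).
\]
\end{lemma}

\begin{proof}
Base change to the strict henselization at $y$ preserves the right side and does not decrease the left side. We may thus assume that $Y$ is strictly local with closed point $y$. Let $F$ be any finite set of closed points of $f^{-1}(y)$, and form $N\to K$ as in Construction~\ref{Socle}. By Theorem~\ref{Main}, the map $f_!N\to f_!K$ is monic. Hence $\sum_{x\in F}\mu_x(K)=\mu_y(f_!N)\le\mu_y(f_!K)$.
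\end{proof}

\subsection{Regular pullbacks}
\label{ss:regular}

The next result says that regular maps create no unexpected associated points. For smooth maps in characteristic $p$, compare \cite[\S5.1]{BBLSZ} and St\"abler's theorem \cite{St}.

\begin{proposition}
\label{Regular}
Let $g\colon X'\to X$ be a regular morphism, and let $K\in\pD^{\ge0}(X)$. For $x'\in X'$ with image $x$, let $c=c(x')$ be the dimension of the local ring of $g^{-1}(x)$ at $x'$. Then:
\begin{enumerate}[\quad\rm(1)]
\item $H^i_{x'}(g^*K)=0$ for $i<c-\delta(x)$. The same holds for $i=c-\delta(x)$, unless $c=0$ and $\mu_x(K)\ne0$.
\item If $c=0$, then $H^{-\delta(x)}_{x'}(g^*K)$ has dimension $\mu_x(K)$.
\end{enumerate}
\end{proposition}

Suppose that $\delta'(x')=\delta(g(x'))-c(x')$ is a dimension function on $X'$. This holds for smooth maps. It also holds for $\Spec\widehat{\calO}_{X,x}\to X$, since excellent local domains have equidimensional completions. With respect to $\delta'$, the functor $g^*$ is clearly right $t$-exact. The proposition then says that it is $t$-exact, and that the associated points of $g^*K$ are the generic points of the fibers over associated points of $K$, with the same multiplicities.

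\begin{proof}
In each step we may assume that $X=\Spec O$ is strictly local with closed point $x$, and that $\delta(x)=0$.

\emph{Part (1) for the affine line}: Let $g=a\colon\AA^1_X\to X$. The vanishing for $i<c$ is Proposition~\ref{Line}. If $c=1$, then Lemma~\ref{Count} and Proposition~\ref{Line} give $\mu_{x'}(a^*K[1])\le\mu_x(a_!a^*K[1])=0$.

Now let $c=0$, and suppose that $H^0_{x'}(a^*K)\ne0$. A nonzero class comes from $H^0_{V_0}(V,K_V)$, where $V\to\AA^1_X$ is an affine \'etale neighborhood of $x'$ with connected closed fiber $V_0$, and $K_V$ is the pullback of $K$. We view it as a map
\[
\alpha\colon\mathbf{F}_{p,V_0}[1]\longrightarrow K_V[1]
\]
in $\pD^{\ge0}(V)$. By Example~\ref{Lisse}, the only associated point of the source is the generic point of $V_0$, so $\alpha$ is monic. The smooth curve $V_0$ has a rational point, which lifts to a section $\sigma\colon X\to V$ as $O$ is henselian. This section is a Cartier divisor on $V$. By Proposition~\ref{Principal}, the map $\sigma^*\alpha[-1]\colon i_{x*}\Fp\to K$ is monic, so $\mu_x(K)\ne0$.

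\emph{Part (1) for smooth maps}: The reformulation in terms of $\delta'$ shows that (1) is stable under composition of smooth maps. It holds for \'etale maps, and a smooth map is locally a composition of an \'etale map and projections from affine lines.

\emph{Part (1) in general}: We may assume that $X'=\Spec O'$ is strictly local with closed point $x'$. By Popescu's theorem \cite[Tag~07GC]{SP}, we have $O'=\varinjlim O_\lambda$, where the $O_\lambda$ are local rings of smooth $O$-algebras and all maps are local. Let $\frakm$ be the maximal ideal of $O$, and choose $t_1,\dots,t_c\in O'$ lifting a regular system of parameters of $O'/\frakm O'$. We may assume that they come from each $O_\lambda$. Their images in the cotangent space of $O_\lambda/\frakm O_\lambda$ are linearly independent. Hence each point $w$ of $W_\lambda=V(\frakm,t_1,\dots,t_c)\subset\Spec O_\lambda$ satisfies $c(w)\ge c$.

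By the smooth case and Lemma~\ref{Cousin}, the complex $R\Gamma_{W_\lambda}(O_\lambda,K)$ lies in $D^{\ge c}$. It lies in $D^{>c}$ unless $c=0$ and $\mu_x(K)\neq0$. The preimage of $W_\lambda$ in $X'$ is $\{x'\}$, so these complexes have colimit $R\Gamma_{x'}(g^*K)$.

\emph{Part (2)}: Take the triangle $N\to K\to K'$ of Construction~\ref{Socle} with $F=\{x\}$. By (1), we have $H^{\le0}_{x'}(g^*K')=0$. Thus $H^0_{x'}(g^*K)=H^0_{x'}(g^*N)=H^0_x(K)$.
\end{proof}

\subsection{A criterion for finite length}

\begin{definition}
A perverse sheaf is \emph{finite} if it has finite length in the category of all perverse sheaves, and its simple subquotients are constructible. The scheme $X$ is \emph{good} if $\pH^n(K)$ is finite for all $K\in D^b_c(X)$ and all $n$.

A \emph{standard sheaf at} $z\in X$ is a complex $k_!L[\delta(z)]$, where $k\colon V\to X$ is the inclusion of a regular affine dense open subset of $\overline{\{z\}}$, and $L$ is an irreducible local system on $V$.
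\end{definition}

Finite perverse sheaves are constructible and form a Serre subcategory. So Theorem~\ref{Finite} holds for any good scheme. Standard sheaves are perverse by Theorem~\ref{Main} and Example~\ref{Lisse}. They generate $D^b_c(X)$ as a triangulated category, by stratification. Hence $X$ is good if and only if its standard sheaves are finite.

We will use that subquotients of a perverse sheaf supported on a closed set are supported on that set. Also, for perverse sheaves $Q$ supported on $\overline{\{z\}}$, the complex $R\Gamma_z(Q)=Q_z$ is concentrated in degree $-\delta(z)$, and is exact in $Q$.

\begin{lemma}
\label{Standard}
Let $P$ be a perverse sheaf on $X$, and let $z\in X$.
\begin{enumerate}[\quad\rm(1)]
\item If $z$ is associated to $P$, there is a map to $P$ from a standard sheaf at $z$ that is injective on $H_z^{-\delta(z)}$.
\item If $P$ is simple, it has a unique associated point. This is the generic point of its support, and $\mu(P)<\infty$.
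\item If $P$ is a quotient of a standard sheaf at $z$, and $z$ is its unique associated point, then $P$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The discrete Galois module $H_z^{-\delta(z)}(P)$ contains a finite irreducible submodule $L_z$. This gives a map $L_z[\delta(z)]\to i_z^!P$. For a small enough $k\colon V\to X$ as in the definition, it spreads out to a map $L[\delta(z)]\to k^!P$. Take the adjoint.

(2) As $P\ne0$, it has an associated point $z$. The map in (1) is then surjective. So $P$ is supported on $\overline{\{z\}}$, and $R\Gamma_z(P)=P_z$ is finite and nonzero. This determines $z$.

(3) Let $N\subset P$ be nonzero. Its only possible associated point is $z$, so $N_z\ne0$. By irreducibility of the local system, $Q=P/N$ has $Q_z=0$. Then $R\Gamma_x(Q)\in D^{>-\delta(z)}$ for all $x$, so $Q\in D^{>-\delta(z)}$ by Lemma~\ref{Cousin}. The standard sheaf sits in degree $-\delta(z)$, so its surjection onto $Q$ is zero. Thus $N=P$.
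\end{proof}

\begin{proposition}
\label{Criterion}
The scheme $X$ is good if and only if $\mu(K)<\infty$ for all $K\in D^b_c(X)\cap\pD^{\ge0}(X)$.
\end{proposition}

\begin{proof}
Necessity follows from Lemma~\ref{Standard}(2), since $\mu$ is subadditive on short exact sequences.

For the converse, the hypothesis passes to closed subschemes. By noetherian induction we may assume that all proper closed subsets are good. It remains to treat a standard sheaf $P_0$ at $\eta$, where $X=\overline{\{\eta\}}$. We construct surjections $P_0\to P_1\to\cdots$ of constructible perverse sheaves with finite kernels. If $P_n$ has an associated point $z\ne\eta$, let $Q\subset P_n$ be the image of a map as in Lemma~\ref{Standard}(1), and put $P_{n+1}=P_n/Q$. Since $\overline{\{z\}}$ is good, $Q$ is finite, and so $P_{n+1}$ is constructible.

The complex $R\Gamma_z(Q)$ is nonzero and concentrated in degree $-\delta(z)$, so $\mu_z(P_{n+1})<\mu_z(P_n)$. The numbers $\mu_x$ are unchanged for $x\notin\overline{\{z\}}$. List the nonnegative integers $\sum_{\delta(x)=r}\mu_x(P_n)$ in order of decreasing $r$. This tuple has fixed finite length, and it decreases lexicographically at each step. The process therefore stops at some $P_n$ whose only associated point is $\eta$. By Lemma~\ref{Standard}(3), this $P_n$ is simple, so $P_0$ is finite.
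\end{proof}

\subsection{Induction on dimension}

\begin{lemma}
\label{DimOne}
If $\dim X\le1$, then $X$ is good.
\end{lemma}

\begin{proof}
Let $K\in\pD^{\ge0}$ be constructible. Outside finitely many closed points, $X_{\mathrm{red}}$ is regular and $K$ has locally constant cohomology sheaves. By Example~\ref{Lisse}, only generic points of that locus can be associated. It thus suffices to see that each $\mu_x(K)$ is finite. Normalize so that $\delta(x)=0$, and let $U$ be the punctured spectrum of $\calO^{sh}_{X,x}$. There is an exact sequence
\[
H^{-1}(U,K)\longrightarrow H^0_x(K)\longrightarrow H^0(K_x).
\]
The outer terms are finite, since $U$ is a finite discrete set and $K|_U\in D^{\ge-1}$.
\end{proof}

For a noetherian ring $A$, let $A(t_1,\dots,t_r)$ be the localization of $A[t_1,\dots,t_r]$ at the polynomials whose coefficients generate the unit ideal. It has the same dimension as $A$, and is local when $A$ is. Its spectrum contains the generic point of every fiber of $\AA^r_A\to\Spec A$.

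\begin{lemma}
\label{Nagata}
If $\Spec A(t_1,\dots,t_r)$ is good for all $r\ge0$, then every $A$-scheme $X$ of finite type is good.
\end{lemma}

\begin{proof}
By Proposition~\ref{Criterion} we may work locally, and assume that $X$ is closed in $\AA^N_A$. Let $K\in\pD^{\ge0}(X)$ be constructible. Given $x\in X$ above $y\in\Spec A$, some $r$ of the coordinates form a transcendence basis of $\kappa(x)/\kappa(y)$. Let $\pi\colon X\to\AA^r_A$ be the corresponding projection. Then $\pi(x)$ is the generic point of the fiber over $y$, and $x$ is closed in $\pi^{-1}(\pi(x))$. Lemma~\ref{Count} now gives
\[
\mu(K)\ \le\ \sum_\pi\mu\big((\pi_!K)|_{\Spec A(t_1,\dots,t_r)}\big),
\]
where $\pi$ runs over the $2^N$ coordinate projections. Each $\pi_!K$ is constructible, and lies in $\pD^{\ge0}$ by Theorem~\ref{Main}. So the right side is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Finite}]
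Lemmas~\ref{DimOne} and~\ref{Nagata} settle the case of a base of dimension at most one. For a local base, Lemma~\ref{Nagata} reduces us to showing that $X=\Spec A$ is good for every excellent local ring $A$. We use induction on $d=\dim A$, and may assume that $d\ge2$. By Lemma~\ref{Nagata} again, every scheme of finite type over an excellent local ring of dimension less than $d$ is good.

Pullback to the completion of $A$ preserves $\pD^{\ge0}$ and does not decrease $\mu$, by Proposition~\ref{Regular}. Using Proposition~\ref{Criterion}, we may thus assume that $A$ is complete. We must show that each standard sheaf $P$ is finite. Replacing $X$ by the closure of the support, we may assume that $A$ is a domain of dimension $d$. With $\delta=0$ at the closed point, we have $P=k_!L[d]$ for a dense open immersion $k\colon V\to X$. All proper closed subsets of $X$ are good, so we are free to shrink $V$.

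Normalize $A$ in a finite extension of its fraction field that trivializes $L$, and apply Theorem~\ref{Gabber}(2). We obtain maps
\[
X\xleftarrow{\ \nu\ }X'\xrightarrow{\ g\ }Y,
\]
where $X'$ is integral, $\nu$ is finite and surjective, $Y$ is good, and $g$ is the completion at a closed point $y$. After shrinking $Y$, we may assume that it is integral, and we take $\delta(y)=0$.

Since $Y$ is good, it carries a simple constructible perverse sheaf $S$ with generic stalk $\Fp[d]$, namely a subquotient of a standard sheaf. Its only associated point is the generic point, by Lemma~\ref{Standard}(2). By Proposition~\ref{Regular}, the complex
\[
Q=\nu_*g^*S
\]
is a constructible perverse sheaf on $X$ whose only associated point is the generic point $\eta$. The stalk $Q_\eta$ is a shift of the permutation representation attached to the function field of $X'$. That representation contains $L_\eta$ by Frobenius reciprocity. After shrinking $V$, we therefore have $Q|_V=M[d]$ for a local system $M\supset L$.

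Let $i$ be the inclusion of $X-V$, and consider the maps of perverse sheaves
\[
P=k_!L[d]\longrightarrow k_!M[d]\longrightarrow Q.
\]
The first is injective, as $k_!$ is $t$-exact. The kernel of the second is $i_*\pH^{-1}(i^*Q)$, which is finite because $X-V$ is good. Hence the kernel $N$ of the composition is finite, and $P/N$ is constructible. Moreover, $P/N$ is a nonzero subobject of $Q$, so its only associated point is $\eta$. By Lemma~\ref{Standard}(3) it is simple. Thus $P$ is finite.
\end{proof}

\section{Applications}
\label{sec:app}

We end with three consequences. As before, the prime $p$ is arbitrary.

\begin{corollary}[Weak Lefschetz]
Let $f\colon X\to Y$ be proper, and let $H\subset X$ be a closed subset whose complement $U$ is affine over $Y$. If $K\in D^+(X)$ and $K|_U\in\pD^{\ge0}(U)$, then
\[
\pH^n(f_*K)\longrightarrow\pH^n\big((f|_H)_*(K|_H)\big)
\]
is an isomorphism for $n<-1$, and is injective for $n=-1$.
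\end{corollary}

\begin{proof}
The fiber of the restriction map is $(f|_U)_!(K|_U)$, which lies in $\pD^{\ge0}$ by Theorem~\ref{Main}.
\end{proof}

\begin{corollary}[Local Lefschetz and local finiteness]
Let $(R,\frakm)$ be a strictly henselian excellent local ring, equidimensional of dimension $d$. Let $L$ be an $\Fp$-local system on its punctured spectrum $U$.
\begin{enumerate}[\quad\rm(1)]
\item If $h\in\frakm$ and the local rings of $R[1/h]$ are complete intersections, then $H^n(U,L)\to H^n(U\cap V(h),L)$ is bijective for $n<d-2$, and injective for $n=d-2$.
\item If the local rings of $U$ are complete intersections, then $H^n(U,L)$ is finite for $n<d$.
\end{enumerate}
\end{corollary}

The case $n=1$ of (2) is due to Gabber \cite[Exp.~XXI]{ILO}. The range in (2) cannot be enlarged, as $H^1(k((t)),\Fp)$ is infinite when $k$ has characteristic $p$.

\begin{proof}
Take $\delta(\frakm)=0$. By Theorem~\ref{CSthm}(2), the complex $L[d]$ is perverse on any open subset of $U$ whose local rings are complete intersections.

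(1) Let $F$ be the extension by zero of $L|_{\Spec R[1/h]}$ to $\Spec R$. Its stalk at $\frakm$ is zero, so $H^n(U,F)=H^{n+1}_\frakm(F)$. By Theorem~\ref{Main}, this vanishes for $n\le d-2$.

(2) Let $K$ be the extension by zero of $L[d]$ to $\Spec R$, so $H^n(U,L)=H^{n+1-d}_\frakm(K)$. By Theorem~\ref{Finite}, both $\ptau^{<0}K$ and $\ptau^{\ge0}K$ are constructible. The first is supported at $\frakm$, so all of its local cohomology groups are finite. The second has $H^{<0}_\frakm=0$, and its $H^0_\frakm$ is finite by Proposition~\ref{Criterion}.
\end{proof}

\begin{corollary}[Nearby cycles]
Let $X$ be of finite type over an excellent discrete valuation ring. Let $j$ and $i$ be the inclusions of the generic and special fibers, each given the usual dimension function of a scheme of finite type over a field. If $K$ is perverse on the generic fiber, then $i^*j_*K\in\pD^{\ge0}$. If $K$ is also constructible, then so is $\pH^0(i^*j_*K)$.
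\end{corollary}

\begin{proof}
Take $\delta=0$ at the closed point of the base. By Theorem~\ref{Main}, the complex $P=j_!K[1]$ is perverse on $X$. We have $i^*j_*K\simeq i^!P$, which gives the first claim. The second follows from Theorem~\ref{Finite}, since $i_*\pH^0(i^!P)$ is a perverse subsheaf of $P$.
\end{proof}

\end{document}
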